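\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\Om}{\Omega}
\newcommand{\dOm}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ddt}{\frac{d}{dt}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{The number of degrees of freedom of bacterial bioconvection under realistic boundary conditions}
\author{Claude}
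\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Without a supply of oxygen, planar chemotaxis--fluid models relax to a constant state. We determine how large their set of long-term motions becomes once oxygen can enter through the boundary. For
\[
\begin{cases}
n_t+u\cdot\na n=\Delta n-\na\cdot(n\na c),\\
c_t+u\cdot\na c=\Delta c-nc,\\
u_t+u\cdot\na u=\Delta u+\na P-Rne_2,\qquad \na\cdot u=0,
\end{cases}
\]
with no-flux and no-slip conditions for $n$ and $u$ and with $\partial_\nu c=(\gamma-c)g$, we prove that the global attractor in a periodic layer has dimension of exact order $R^{1/2}$ as the Rayleigh number $R$ tends to infinity. This holds for every bacterial mass, every permeability of the surface and every $\gamma\in(0,\pi)$. The upper bound holds in all smoothly bounded planar domains.

\noindent
For every $\gamma>0$, we further show that the motionless state of the layer has at least $\delta R^{1/2}$ unstable directions and coexists with at least $\delta R^{1/12}$ different stationary convection patterns, for some $\delta>0$ and all large $R$.
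\end{abstract}

\section{Introduction}

\subsection{Chemotaxis--fluid models}

Aerobic bacteria swim towards the surface of the water they live in. Since they are heavier than water, they thereby set it in motion. To describe the resulting plumes and convection cells \cite{dombrowski,tuval}, Tuval et al.\ \cite{tuval} proposed a model whose prototype is
\begin{equation}\label{sys}
\begin{cases}
n_t+u\cdot\na n=\Delta n-\na\cdot(n\na c),\\
c_t+u\cdot\na c=\Delta c-nc,\\
u_t+u\cdot\na u=\Delta u+\na P-Rne_2,\qquad \na\cdot u=0.
\end{cases}
\end{equation}
The unknowns are the bacterial density $n$, the oxygen concentration $c$, the velocity $u$ and the pressure $P$. The vector $e_2$ points upwards, and $R$ measures the strength of gravity. For a fixed container and a fixed mass $m=\io n$, it is proportional to the Rayleigh number of the suspension.

One would like to know whether \eqref{sys} sustains patterns, and how rich they can be. Under homogeneous Neumann conditions for $n$ and $c$ it does not: in convex planar domains all solutions tend to a constant state, however large $R$ is \cite{win14}.

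\subsection{The boundary condition}

Braukhoff and Lankeit \cite{BL} attributed this failure to the missing supply of oxygen. Following \cite{braukhoff}, they imposed Henry's law and thus arrived at
\begin{equation}\label{bc}
\partial_\nu n=n\partial_\nu c,\qquad \partial_\nu c=(\gamma-c)g,\qquad u=0\qquad\text{on }\dOm .
\end{equation}
Here $\gamma>0$ is the saturation level of oxygen and $g\ge0$ is the permeability of the boundary. They proved that the fluid-free problem has exactly one stationary solution of each mass, and that it is not constant. This explains the accumulation of bacteria at the surface. The coupling to the fluid, which is responsible for the observed patterns, appears in \cite{BL} in a numerical example only.

\subsection{Attractors in fluid mechanics}

The usual measure of the complexity of a dissipative flow is the dimension of its global attractor, which is interpreted as its number of degrees of freedom \cite{BV,temam}. Upper bounds come from the contraction of volumes; see \cite{FMT} for thermal convection. Lower bounds come from equilibria with many unstable directions, and it is often difficult to make the two agree. For the planar Navier--Stokes equations they agree up to a logarithm on the torus \cite{liu}. In the presence of no-slip walls, matching bounds were obtained only recently, by means of specially constructed forces \cite{KISZ}. In \eqref{sys} there is no force to be chosen: the flow is driven by the swimming of the bacteria.

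\subsection{Previous work on chemotaxis--fluid models with a supply of oxygen}

Braukhoff and Tang \cite{BT} obtained global classical solutions of \eqref{sys}, \eqref{bc} in two dimensions and weak solutions of bounded energy in three. Absorbing sets under a Dirichlet condition for $c$ were found in \cite{BW}. In the absence of fluid, convergence to the steady state of \cite{BL} is known for a parabolic--elliptic simplification with small $\gamma$ \cite{FLM}. With fluid, steady states depending on one variable were constructed in \cite{zeng}.

The onset of convection has been studied by formal expansions and numerical computations in \cite{HP,MP}, and plumes have been simulated in \cite{chertock}. The closest rigorous work is that of Hou \cite{hou}. It concerns a three-dimensional layer with a Dirichlet condition for $c$ on a stress-free surface. There the stratified solution that develops from a mixed suspension is shown to be stable for weak coupling and nonlinearly unstable for strong coupling. These results describe the beginning of convection. We are not aware of a published estimate for the dimension of the attractor of \eqref{sys}, or of a proof that it has arbitrarily many convective steady states.

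\subsection{Statement of the main results and plan of the article}

We consider two kinds of container:
\begin{itemize}
\item[(D)] $\Om\subset\RR^2$ is a bounded domain with smooth boundary, and $g\in C^\infty(\dOm)$ satisfies $g\ge0$, $g\not\equiv0$.
\item[(L)] $\Om=(\RR/L\ZZ)\times(0,1)$ for some $L>0$, with $g=0$ at the bottom $x_2=0$ and $g=g_0>0$ constant at the surface $x_2=1$.
\end{itemize}
The phase space $\cX$ consists of the triples $(n,c,u)$ with $n\ge0$, $\io n=m$ and $0\le c\le\gamma$ that have the Sobolev regularity specified in Section \ref{sec:prelim}. Throughout, $R\ge1$. The positive constants $C$, $\delta$ and $R_0$ may depend on $\Om$, $g$, $\gamma$ and $m$, but never on $R$.

\begin{theorem}\label{thm:dim}
Assume (D) or (L), and let $m>0$ and $0<\gamma<\pi$. Then \eqref{sys}, \eqref{bc} generates a global semiflow on $\cX$. It has a compact global attractor $\cA_R$, whose fractal dimension is at most $CR^{1/2}$ for all $R\ge1$. In case (L), the Hausdorff and fractal dimensions satisfy
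\[
\delta R^{1/2}\le\dim_H\cA_R\le\dim_F\cA_R\le CR^{1/2}\qquad\text{for all }R\ge R_0 .
\]
\end{theorem}

Thus a layer has about one degree of freedom per square of side length $R^{-1/4}$. The assumption $\gamma<\pi$ does not involve the mass, the permeability or the container, and it includes the value $\gamma=1$ used in the computations of \cite{BL}. We do not know whether the upper bound remains true for $\gamma\ge\pi$.

The other two results hold for all $\gamma$. In a layer, the solution of \cite{BL} gives a motionless stratified state $U_*=(n_*(x_2),c_*(x_2),0)$, which does not depend on $R$.

\begin{theorem}\label{thm:unstable}
Assume (L), and let $m>0$ and $\gamma>0$. For $R\ge R_0$, the linearization at $U_*$ has at least $\delta R^{1/2}$ eigenvalues, counted with algebraic multiplicity, with real part at least $\delta R^{1/2}$. The state $U_*$ has a local unstable manifold in $\cX$ of dimension at least $\delta R^{1/2}$.
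\end{theorem}

The uniqueness found in \cite{BL} is also lost, and there is no bound on the number of steady states.

\begin{theorem}\label{thm:steady}
Assume (L), and let $m>0$ and $\gamma>0$. For every $R\ge R_0$, the problem \eqref{sys}, \eqref{bc} has at least $\delta R^{1/12}$ smooth stationary solutions in $\cX$ with $u\not\equiv0$, no two of which are translates of each other. Each has a horizontal period $2\pi/k$ with $k=(2n_*'(1)R)^{1/4}+O(R^{1/12})$.
\end{theorem}

We make no claim about the stability of these patterns. Extended constantly in a third direction, they are also convection rolls of the three-dimensional system.

Section \ref{sec:prelim} collects known tools. In Section \ref{sec:upper} we prove the upper bound in Theorem \ref{thm:dim}. It rests on estimates for $n$ that do not depend on the flow. They show that swimming supplies potential energy at a mean rate of at most $CR$, which limits the viscous dissipation. The cross-diffusion is then handled by a metric in which perturbations of $n$ are measured in $L^2$ above the length $R^{-1/4}$ and in $H^{-1}$ below it.

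Section \ref{sec:lower} contains the proof of Theorem \ref{thm:unstable} and completes that of Theorem \ref{thm:dim}. The linearization is not self-adjoint, so we count its eigenvalues through traces of powers of its resolvent. Theorem \ref{thm:steady} is proved in Section \ref{sec:steady} by a degree argument.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|_q$ for the norm of $L^q$ and $\|\cdot\|=\|\cdot\|_2$. The constants $C$ and $\delta$ may change from line to line, and $C_R$ denotes a constant that may also depend on $R$.

\begin{lemma}\label{lem:strat}
In case (L) there is exactly one stationary solution $U_*=(n_*,c_*,0)$ of mass $m$ that has zero velocity and depends only on $x_2$. It is smooth and satisfies $0<c_*<\gamma$, $n_*>0$, $n_*'=n_*c_*'$, $n_*'(0)=0$ and $n_*''>0$ in $[0,1]$.
\end{lemma}
\begin{proof}
The weight of a stratified density is balanced by the pressure. Hence \cite[Theorem 1.1, Lemmas 3.3 and 4.1]{BL}, applied in $(0,1)$ with mass $m/L$, gives existence, uniqueness, $0<c_*<\gamma$ and $n_*=\alpha e^{c_*}$ with $\alpha>0$. The rest follows from $c_*'(0)=0$ and $c_*''=n_*c_*>0$.
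\end{proof}

Let $\PP$ be the Helmholtz projection onto $L^2_\sigma$, and put
\[
X^0=\{\rho\in H^1(\Om)^*:\langle\rho,1\rangle=0\}\times L^2(\Om)\times L^2_\sigma(\Om).
\]
In $X^0$ we consider $A=\operatorname{diag}(A_1,A_2,A_3)$. Here $A_1$ is the weak Neumann realization of $-\Delta$, $A_2$ is $-\Delta$ with the condition $\partial_\nu\psi+g\psi=0$, and $A_3$ is the Stokes operator. The operator $A$ is self-adjoint and positive and has a compact inverse. Let $X^s=D(A^s)$. Then $X^{1/2}$ and $X^1$ are closed subspaces of $L^2\times H^1\times H^1$ and $H^1\times H^2\times H^2$, respectively, and
\[
X:=X^{3/4}\hookrightarrow L^4\times W^{1,4}\times W^{1,4}.
\]
We identify a triple $(n,c,u)$ of mass $m$ with $U=(n-m/|\Om|,\,c-\gamma,\,u)$, and set $\cX=\{U\in X:n\ge0,\ 0\le c\le\gamma\}$. The problem \eqref{sys}, \eqref{bc} becomes $U_t+AU=F(U)$, where
\[
F(U)=\Big(\phi\mapsto\io n(u+\na c)\cdot\na\phi,\ \ -u\cdot\na c-nc,\ \ -\PP(u\cdot\na u+Rne_2)\Big)
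\]
is a continuous polynomial map of degree two from $X$ to $X^0$. We write $\cL(U)=-A+DF(U)$.

\begin{lemma}\label{lem:local}
For each $U_0\in X$ there is a unique maximal solution $U(t)=S(t)U_0$ in $C([0,T);X)$, and it is unbounded in $X$ if $T<\infty$. It is smooth for $t>0$ and depends smoothly on $U_0$. The integral of the negative part $n_-$ is nonincreasing. If $U_0\in\cX$, then $U(t)\in\cX$ and $n(t)>0$ for $0<t<T$.

Moreover, $W(t)=DS(t)(U_0)W_0$ solves $W_t=\cL(U)W$. If $\|U\|_X\le M$ in $[0,1]$, then
\begin{equation}\label{smoothing}
\|W(1)\|_X\le C(M,R)\|W_0\|_{X^0}.
\end{equation}
\end{lemma}
\begin{proof}
Existence, continuation and smooth dependence on $U_0$ and on $t>0$ are contained in \cite[Sections 3.3--3.5]{henry}. Elliptic regularity for $U$ and its time derivatives gives smoothness in space. The assertions about signs follow from Kato's inequality and the maximum principle. Since
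\[
\|W(t)\|_X\le Ct^{-3/4}\|W_0\|_{X^0}+C(M,R)\int_0^t(t-s)^{-3/4}\|W(s)\|_X\,ds,
\]
the singular Gronwall lemma \cite[Section 7.1]{henry} yields \eqref{smoothing}.
\end{proof}

We need the Lieb--Thirring inequality in a version without boundary conditions.

\begin{lemma}\label{lem:LT}
If $f_1,\dots,f_j\in H^1(\Om;\RR^6)$ are orthonormal in $L^2$, then $\varrho=\sum_i|f_i|^2$ satisfies $\io\varrho^2\le C\sum_i\|f_i\|_{H^1}^2$, with $C$ independent of $j$.
\end{lemma}
\begin{proof}
For (D) see \cite{GMT} or \cite[Appendix]{temam}. The layer is mapped onto an annulus by an area-preserving diffeomorphism.
\end{proof}

The upper bound will be derived from the theorem of Constantin, Foias and Temam.

\begin{lemma}\label{lem:CFT}
Let $\cA\subset X$ be compact with $S(t)\cA=\cA$ for all $t\ge0$. Suppose that there are $a,b>0$ and constants $C_j$ such that, for all $U_0\in\cA$, $t\ge1$ and $j\in\NN$, the map $DS(t)(U_0)$ multiplies $j$-dimensional volumes in $X$ by at most $C_je^{(b-aj^2)t}$. Then $\dim_F\cA\le2\lceil(2b/a)^{1/2}\rceil$.
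\end{lemma}
\begin{proof}
By Lemma \ref{lem:local}, $S(t)$ is uniformly differentiable on $\cA$. Let $q_j\le b-aj^2$ be the sum of the first $j$ uniform Lyapunov exponents. By \cite[Theorem V.3.3]{temam}, $q_d<0$ implies $\dim_F\cA\le d\max_{j\le d}(1+(q_j)_+/|q_d|)$. Take $d=\lceil(2b/a)^{1/2}\rceil$.
\end{proof}

\section{The upper bound}\label{sec:upper}

In this section (D) or (L) is assumed, and all solutions start in $\cX$.

\subsection{\textit{A priori} estimates, part I: bounds that do not depend on the flow}

Transport by $u$ does not change an integral of the form $\io n^p\varphi(c)$. Such functionals were applied to consumption models by Tao \cite{tao}, and weights leading to thresholds that involve $\pi$ appear in \cite{BK}. We will use two different weights in succession.

\begin{lemma}\label{lem:weight}
Let $1<p\le2$, $\kappa>\sqrt p/2$ and $s_0\in\RR$ be such that $\kappa|s-s_0|<\pi/2$ for all $s\in[0,\gamma]$. Put $\varphi(s)=(\cos\kappa(s-s_0))^{1-p}$. Then
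\begin{equation}\label{weighted}
\ddt\io n^p\varphi(c)+\delta\|n^{p/2}\|_{H^1}^2\le C-\io n^{p+1}c\,\varphi'(c),
\end{equation}
where $C$ and $\delta$ may also depend on $p$, $\kappa$ and $s_0$.
\end{lemma}
\begin{proof}
With $a(s)=\kappa\tan\kappa(s-s_0)$ we have $\varphi'=(p-1)a\varphi$ and $a'=\kappa^2+a^2$. Integration by parts gives
\[
\ddt\io n^p\varphi(c)+(p-1)\io n^{p-2}\varphi(c)\,Q=\int_{\dOm}n^p\varphi'(c)(\gamma-c)g-\io n^{p+1}c\,\varphi'(c),
\]
where, with $a=a(c)$,
\begin{align*}
Q&=p|\na n|^2-p(1-2a)\,n\na n\cdot\na c+\big(a'+(p-1)a^2-pa\big)n^2|\na c|^2\\
&=p\big|\na n-(\tfrac12-a)n\na c\big|^2+\big(\kappa^2-\tfrac p4\big)n^2|\na c|^2\ \ge\ \delta|\na n|^2 .
\end{align*}
Since $p\le2$, the function $f=n^{p/2}$ is bounded in $L^1$. For every $\eps>0$, Ehrling's lemma therefore yields $\int_{\dOm}f^2+\io f^2\le\eps\|\na f\|^2+C_\eps$. This absorbs the boundary integral and proves \eqref{weighted}.
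\end{proof}

\begin{lemma}\label{lem:L2}
Let $\gamma<\pi$. There are $p\in(1,2)$, $\theta>0$ and functionals $y_p$, $y_2$, comparable to $\io n^p$ and $\io n^2$ with constants independent of $R$, such that
\begin{equation}\label{y}
y_p'+\delta y_p\le C\qquad\text{and}\qquad y_2'+\delta\|n\|_{H^1}^2\le C(1+y_p^\theta).
\end{equation}
\end{lemma}
\begin{proof}
First choose $s_0=0$, $\kappa\in(\frac12,\frac\pi{2\gamma})$ and $p\in(1,2)$ with $p<4\kappa^2$. Then $\varphi'\ge0$ in $[0,\gamma]$, and \eqref{weighted} gives the first inequality.

Next apply Lemma \ref{lem:weight} with exponent $2$, with $\kappa=1$ and with $s_0=\gamma/2$. The last term of \eqref{weighted} is now at most $C\io n^3$. By the Gagliardo--Nirenberg inequality, $\io n^3\le C\|n\|_p^p\|n\|_{H^1}^{3-p}$. As $3-p<2$, Young's inequality finishes the proof.
\end{proof}

\subsection{\textit{A priori} estimates, part II: dissipation and the attractor}

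Testing the fluid equation with $u$ alone would bound $\|\na u\|^2$ by a multiple of $R^2$. We gain a factor $R$ by including the potential energy of the bacteria. Let
\[
E=\frac12\|u\|^2+R\io n\,\big(x_2-\inf_\Om x_2\big),\qquad Y=\frac12\|\na c\|^2+\frac12\int_{\dOm}g(\gamma-c)^2 .
\]

\begin{lemma}\label{lem:energy}
For every $\gamma>0$ we have
\begin{align}
\tfrac12\tfrac d{dt}\|c\|^2+\|\na c\|^2&\le C,\label{e1}\\
E'+\delta E+\tfrac12\|\na u\|^2&\le CR\big(1+\|n\|_{H^1}^2+\|\na c\|^2\big),\label{e2}\\
Y'+\delta Y+\delta\|\na c\|_4^4&\le C\big(\|n\|^2+\|\na u\|^2\big).\label{e3}
\end{align}
\end{lemma}
\begin{proof}
Testing the second equation of \eqref{sys} with $c$ gives \eqref{e1}. We test the first with $Rx_2$ and the third with $u$. The terms $\pm R\io nu_2$ cancel, so that
\[
E'+\|\na u\|^2=R\io(n\partial_2c-\partial_2n).
\]
Since $E\le C\|\na u\|^2+CR$, this implies \eqref{e2}.

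For \eqref{e3} we test the second equation with $-\Delta c$. As $u$ vanishes on $\dOm$ and is solenoidal,
\[
Y'+\|\Delta c\|^2=\io nc\Delta c-\io\partial_iu_j\,\partial_ic\,\partial_jc\le\gamma\|n\|\|\Delta c\|+\|\na u\|\|\na c\|_4^2 .
\]
Elliptic regularity and the Gagliardo--Nirenberg inequality give
\begin{equation}\label{GN}
\|\na c\|_4^2\le C\|c-\gamma\|_\infty\|c-\gamma\|_{H^2}\le C\|\Delta c\|,\qquad Y\le C\|\Delta c\|^2,
\end{equation}
and \eqref{e3} follows.
\end{proof}

\begin{lemma}\label{lem:attractor}
Let $\gamma<\pi$. Then all solutions are global, and $S(t)$ has a compact global attractor $\cA_R$ in $\cX$. Every solution in $\cA_R$ satisfies, for all $t$,
\begin{equation}\label{avg}
\int_t^{t+1}\!\!\io\big(n^4+|\na n|^2+|\na c|^2\big)\le C,\qquad
\int_t^{t+1}\!\!\io\big(|\na u|^2+|\na c|^4\big)\le CR .
\end{equation}
\end{lemma}
\begin{proof}
Consider initial data in a bounded subset of $\cX$. We integrate \eqref{y}, \eqref{e1}, \eqref{e2} and \eqref{e3} in this order. All quantities occurring on the left of \eqref{abs} below then remain bounded as long as the solution exists. After a time that depends only on the bounded set and on $R$, they satisfy
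\begin{equation}\label{abs}
\begin{split}
\|n(t)\|^2+\int_t^{t+1}\big(\|n\|_{H^1}^2+\|\na c\|^2\big)&\le C,\\
\|u(t)\|^2+\|\na c(t)\|^2+\int_t^{t+1}\big(\|\na u\|^2+\|\na c\|_4^4\big)&\le CR .
\end{split}
\end{equation}
The usual planar estimate $\ddt\|\na u\|^2\le C\|u\|^2\|\na u\|^4+CR^2\|n\|^2$ and the uniform Gronwall lemma give corresponding bounds for $\|\na u\|$, now with constants $C_R$. Thus $U$ is bounded in $X^{1/2}$.

In particular $\|u\|_4$ is bounded, so the last two components of $F(U)$ are bounded in $L^2$ by a multiple of $1+\|\na c\|_4+\|\na u\|_4$. This grows at most linearly with the norm of $(c,u)$ in $X$. Variation of constants and the singular Gronwall lemma therefore bound $(c,u)$ in that norm. The first component of $F(U)$ is bounded by $C\|n\|_4\|u+\na c\|_4$, so the same argument applies to $n$. Hence solutions are global.

Started from the $X^{1/2}$ bound at an arbitrary late time, the argument shows that a ball of $X$ is absorbing. Since $F$ is bounded on this ball, one more use of variation of constants gives an absorbing set that is bounded in $X^{7/8}$, hence precompact in $X$. The attractor exists by \cite[Theorem I.1.1]{temam}. By invariance, \eqref{abs} holds on it for all $t$. Finally, $\io n^4\le C\|n\|^2\|n\|_{H^1}^2$.
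\end{proof}

\subsection{The linearized system}

The linearization contains the second-order term $\na\cdot(n\na\psi)$, where $\psi$ is the perturbation of $c$. An $L^2$ estimate would require a bound for $\|n\|_\infty$ independent of $R$, which we do not have. The following inner product needs only \eqref{avg}.

Let $\lambda=R^{1/2}$. For $W=(\rho,\psi,v)\in X^0$, let $\sigma\in H^1$ be the weak solution of $\lambda\sigma-\Delta\sigma=\rho$, $\partial_\nu\sigma=0$, and put
\[
JW=\big(\lambda\sigma,\ \lambda^{1/2}\na\sigma,\ \psi,\ \lambda^{-1}v\big)\in L^2(\Om;\RR^6).
\]
Then
\[
(W,\widetilde W)_R:=\io JW\cdot J\widetilde W=\lambda\langle\rho,\widetilde\sigma\rangle+\io\psi\widetilde\psi+R^{-1}\io v\cdot\widetilde v
\]
is an equivalent inner product on $X^0$.

\begin{lemma}\label{lem:form}
Let $\gamma>0$, let $U=(n,c,u)\in\cX$ be smooth, and put
\[
V=|\na u|+|\na c|^2+R^{1/2}\big(1+n^2+|\na n|+|\na c|\big).
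\]
Then every $W\in X^1$ satisfies
\[
(\cL(U)W,W)_R\le-\delta\|JW\|_{H^1}^2+C\io V|JW|^2 .
\]
\end{lemma}
\begin{proof}
The components of $\cL(U)W$ are
\begin{gather*}
\phi\mapsto\io(-\na\rho+\rho u+nv+\rho\na c+n\na\psi)\cdot\na\phi,\\
\Delta\psi-u\cdot\na\psi-v\cdot\na c-n\psi-c\rho,\qquad \PP(\Delta v-u\cdot\na v-v\cdot\na u-R\rho e_2).
\end{gather*}
We have $-\io\na\rho\cdot\na\sigma=\io\rho\Delta\sigma=-\lambda\|\na\sigma\|^2-\|\Delta\sigma\|^2$. After dropping $-\io n\psi^2-\int_{\dOm}g\psi^2$, we get
\[
(\cL(U)W,W)_R\le-\lambda^2\|\na\sigma\|^2-\lambda\|\Delta\sigma\|^2-\|\na\psi\|^2-R^{-1}\|\na v\|^2+I_1+I_2+I_3+I_4,
\]
where
\begin{align*}
I_1&=\lambda\io\rho\,u\cdot\na\sigma-R^{-1}\io(v\cdot\na u)\cdot v,&
I_2&=\lambda\io n\,v\cdot\na\sigma-\io\psi\,v\cdot\na c,\\
I_3&=\lambda\io n\na\psi\cdot\na\sigma,&
I_4&=\io\rho\,(\lambda\na c\cdot\na\sigma-c\psi-v_2).
\end{align*}
Since $u$ and $v$ are solenoidal and vanish on $\dOm$,
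\[
\io\rho\,u\cdot\na\sigma=-\io\Delta\sigma\,u\cdot\na\sigma=\io\partial_iu_j\,\partial_i\sigma\,\partial_j\sigma,\qquad
\io n\,v\cdot\na\sigma=-\io\sigma\,v\cdot\na n .
\]
Consequently,
\[
I_1\le\io|\na u||JW|^2,\qquad I_2\le\lambda\io(|\na n|+|\na c|)|JW|^2 .
\]
Young's inequality and $\|\rho\|^2\le2\|\Delta\sigma\|^2+2\|JW\|^2$ give
\begin{align*}
I_3&\le\frac12\|\na\psi\|^2+\frac\lambda2\io n^2|JW|^2,\\
I_4&\le\io|\rho|\big(\lambda^{1/2}|\na c|+\gamma+\lambda\big)|JW|\le\frac\lambda2\|\Delta\sigma\|^2+C\io(|\na c|^2+\lambda)|JW|^2 .
\end{align*}
As $\|D^2\sigma\|\le C\|\Delta\sigma\|$, the remaining negative terms control $\|\na JW\|^2$. The term $\|JW\|^2$ can be added because $V\ge1$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:dim}]
Existence of $\cA_R$ was shown in Lemma \ref{lem:attractor}. Let $U(t)$ be a solution in $\cA_R$. By \eqref{avg}, $\int_t^{t+1}\io V^2\le CR$.

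Let $W_1,\dots,W_j\in X^1$ be orthonormal with respect to $(\cdot,\cdot)_R$, and put $\varrho=\sum_i|JW_i|^2$. Then $j^2=(\io\varrho)^2\le|\Om|\io\varrho^2$. Lemmas \ref{lem:form} and \ref{lem:LT} show that
\[
\sum_{i=1}^j(\cL(U)W_i,W_i)_R\le-\delta\io\varrho^2+C\io V\varrho\le-\delta j^2+C\io V^2 .
\]
By Liouville's formula, the linearized flow multiplies $j$-dimensional volumes, measured with $(\cdot,\cdot)_R$, by at most $\exp(-\delta j^2t+CR(t+1))$ during $[0,t]$.

To pass to volumes in $X$, we use the embedding $X\hookrightarrow X^0$ at time $0$ and \eqref{smoothing} during the last unit of time. Each step costs a factor $C_R^j$ that is independent of $t$. Lemma \ref{lem:CFT} thus applies with $a=\delta$ and $b=CR$.
\end{proof}

\section{The lower bound}\label{sec:lower}

From now on we assume (L), and $\gamma>0$ is arbitrary. Obtaining lower bounds for the number of eigenvalues of a non-self-adjoint problem from traces is an idea familiar from the theory of resonances; see, e.g., \cite{SZ}. For the facts on Schatten classes used below we refer to \cite{simon}.

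\subsection{The rescaled resolvent}

Let $h=R^{-1/4}$ and $n_1=n_*(1)=\max n_*$. In the variables $W=(\rho,\chi,w)=(\rho,n_1\psi,h^2v)$, the operator $-h^2\cL(U_*)$ is given, up to the projection $\PP$, by
\[
\mathcal P_hW=\begin{pmatrix}
-h^2\na\cdot\big(\na\rho-\rho\na c_*-\frac{n_*}{n_1}\na\chi\big)+n_*'w_2\\[2pt]
-h^2(\Delta\chi-n_*\chi-n_1c_*\rho)+n_1c_*'w_2\\[2pt]
-h^2\Delta w+\rho e_2
\end{pmatrix}.
\]
We complexify and temporarily give up the constraint $\io\rho=0$. Let
\[
\cV=H^1\times H^1\times(H^1_0\cap L^2_\sigma)\subset L^2(\Om;\CC^4),\qquad \|W\|_h^2=\|W\|^2+h^2\|\na W\|^2 .
\]
Let $\mathfrak a_h$ be the sesquilinear form on $\cV$ obtained by testing $\mathcal P_hW$ with $\widetilde W\in\cV$ and integrating the second-order terms by parts. Under the linearized boundary conditions, the only boundary term is $h^2\int_{\dOm}g\chi\overline{\widetilde\chi}$. Since $n_*/n_1\le1$, we can fix $\Lambda\ge1+(2n_*'(1))^{1/2}$, independently of $h\le1$, such that
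\begin{equation}\label{garding}
\re\mathfrak a_h(W,W)+\Lambda\|W\|^2\ge\|W\|^2+\tfrac14h^2\|\na W\|^2 .
\end{equation}
For $f\in L^2(\Om;\CC^4)$, define $T_hf\in\cV$ by
\[
\mathfrak a_h(T_hf,\widetilde W)+\Lambda(T_hf,\widetilde W)=(f,\widetilde W)\qquad\text{for all }\widetilde W\in\cV .
\]
We write the nonzero eigenvalues of $T_h$ as $(\Lambda-z)^{-1}$. Since $\mathfrak a_h(W,(1,0,0))=\io w\cdot\na n_*=0$, all generalized eigenvectors with $z\ne0$ satisfy $\io\rho=0$. Hence each $z\ne0$ is an eigenvalue of $h^2\cL(U_*)$ with the same algebraic multiplicity.

\begin{lemma}\label{lem:HS}
We have $\|T_h\|\le1$ and $\|T_hf\|_h\le4\|f\|$. The Hilbert--Schmidt norm satisfies $\|T_h\|_{HS}^2\le Ch^{-2}$.
\end{lemma}
\begin{proof}
The first two bounds follow from \eqref{garding}. Let $\iota$ be the embedding of $(\cV,\|\cdot\|_h)$ into $L^2$. By the Lax--Milgram lemma, $T_h=\iota M_h\iota^*$ with $\|M_h\|\le4$. Comparison with the Neumann Laplacian shows that the singular values of $\iota$ satisfy $s_j(\iota)^2\le C(1+h^2j)^{-1}$. H\"older's inequality for Schatten norms gives $\|T_h\|_{HS}^2\le16\sum_js_j(\iota)^4\le Ch^{-2}$.
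\end{proof}

\subsection{The symbol}

For $\xi\in\RR^2\setminus\{0\}$, the leading symbol of $\mathcal P_h$ is
\[
\mathsf p(x,\xi)W=|\xi|^2W+\Big(-\frac{n_*}{n_1}|\xi|^2\chi+n_*'w_2,\ \ n_1c_*'w_2,\ \ \rho e_2\Big).
\]
Let $\pi_\xi$ be the orthogonal projection of $\CC^4$ onto $E_\xi=\{W:w\cdot\xi=0\}$, and let $\mathsf b(x,\xi)$ be the restriction of $\pi_\xi\mathsf p(x,\xi)$ to $E_\xi$.

\begin{lemma}\label{lem:symbol}
The matrix $-\mathsf b(x,\xi)$ has a real eigenvalue $z_1(x,\xi)\le\Lambda-1$. Its other two eigenvalues have real part at most $-|\xi|^2$. There are $\eps_0\in(0,\frac12)$ and a nonempty open set $\mathcal O\subset\Om\times\{0<|\xi|<1\}$ on which $z_1\ge2\eps_0$.
\end{lemma}
\begin{proof}
Write $w=\omega\xi^\perp/|\xi|$ with $\xi^\perp=(-\xi_2,\xi_1)$, and let $\theta=\xi_1/|\xi|$. In the coordinates $(\rho,\chi,\omega)$,
\[
-\mathsf b=-|\xi|^2I+\begin{pmatrix}0&\frac{n_*}{n_1}|\xi|^2&-\theta n_*'\\0&0&-\theta n_1c_*'\\-\theta&0&0\end{pmatrix}.
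\]
As $n_*c_*'=n_*'$, the eigenvalues are $s-|\xi|^2$, where
\[
s^3=\beta(s+|\xi|^2),\qquad\beta=\theta^2n_*'\ge0 .
\]
If $\beta=0$, all roots vanish. If $\beta>0$, there is a root $s_1>\sqrt\beta$. The other two roots have negative sum and positive product, hence negative real parts.

Put $z_1=s_1-|\xi|^2$. If $z_1>0$, then $s_1^2\le2\beta$, so that $z_1\le\Lambda-1$. Finally, $z_1\ge\sqrt\beta-|\xi|^2$ is bounded below by a positive constant if $x_2>\frac12$, $\theta^2>\frac12$ and $|\xi|$ is small.
\end{proof}

In particular, $\mathsf r(x,\xi)=(\Lambda+\mathsf b(x,\xi))^{-1}\pi_\xi$ is well defined and smooth in $x$. It describes the action of $T_h$ on oscillating functions. Let $\Gamma=\frac{2\pi}L\ZZ\times2\pi\ZZ$.

\begin{lemma}\label{lem:WKB}
Let $h\to0$, let $\xi_h\in h\Gamma$ converge to $\xi\ne0$, and put $E_h(x)=e^{i\xi_h\cdot x/h}$. Then, for all $f\in L^2(\Om;\CC^4)$ and $q\in\NN$,
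\[
\big\|T_h^q(E_hf)-E_h\,\mathsf r(\cdot,\xi)^qf\big\|\to0 .
\]
\end{lemma}
\begin{proof}
As $\|T_h\|\le1$, it suffices to treat $q=1$ and $f\in C_c^\infty(\Om;\CC^4)$. Write $\mathsf r(\cdot,\xi)f=(\rho,\chi,\omega\xi^\perp/|\xi|)$ and, with $\na^\perp=(-\partial_2,\partial_1)$, put
\[
W_h=\Big(E_h\rho,\ E_h\chi,\ \frac h{i|\xi|}\na^\perp(E_h\omega)\Big).
\]
This is a smooth, compactly supported element of $\cV$, so $W_h=T_h(\Lambda+\mathcal P_h)W_h$. Moreover, $W_h/E_h\to\mathsf r(\cdot,\xi)f$ in $C^2$.

By the definition of $\mathsf r$, there is $\phi\in C_c^\infty(\Om)$ with $(\Lambda+\mathsf p)\mathsf rf=f+(0,0,\phi\,\xi)$. Hence, in $L^2$,
\[
(\Lambda+\mathcal P_h)W_h=E_hf+\big(0,0,-ih\na(E_h\phi)\big)+o(1).
\]
The middle term is orthogonal to $\cV$ and is therefore annihilated by $T_h$. Thus $W_h=T_h(E_hf)+o(1)$.
\end{proof}

\subsection{Counting the unstable eigenvalues}

\begin{lemma}\label{lem:trace}
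For every integer $q\ge3$,
\[
\liminf_{h\to0}h^2\re\tr T_h^q\ge\delta(\Lambda-2\eps_0)^{-q}-C\Lambda^{-q},
\]
with $C$ and $\delta$ independent of $q$.
\end{lemma}
\begin{proof}
The functions $L^{-1/2}e^{i\zeta\cdot x}$, $\zeta\in\Gamma$, multiplied by the unit vectors of $\CC^4$, form an orthonormal basis of $L^2(\Om;\CC^4)$. For $M\ge1$, let $\Pi$ be the projection onto the span of those with $|\zeta|\le M/h$.

The diagonal entries of $T_h^q$ in this basis are bounded by $1$, and Lemma \ref{lem:WKB} identifies their limits. A cell of the lattice $h\Gamma$ has area $4\pi^2h^2/L$. Dominated convergence therefore gives
\[
h^2\tr(\Pi T_h^q)\to\frac1{4\pi^2}\int_{|\xi|<M}\io\tr\mathsf r(x,\xi)^q\,dx\,d\xi .
\]
By Lemma \ref{lem:symbol}, $\re\tr\mathsf r^q\ge(\Lambda-z_1)^{-q}-2(\Lambda+|\xi|^2)^{-q}$. The first term is positive everywhere and at least $(\Lambda-2\eps_0)^{-q}$ on $\mathcal O$. Hence the real part of the limit is at least $\delta(\Lambda-2\eps_0)^{-q}-C\Lambda^{-q}$, uniformly in $M$.

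It remains to treat the high frequencies. The space $H^{1/4}(\Om)$ coincides with its counterpart of functions periodic in both variables. Interpolation thus yields
\[
\|(I-\Pi)W\|\le C(h/M)^{1/4}\|W\|_{H^{1/4}}\le CM^{-1/4}\|W\|_h .
\]
By Lemma \ref{lem:HS}, $\|(I-\Pi)T_h\|\le CM^{-1/4}$, and the trace norm of $T_h^{q-1}$ is at most $\|T_h\|_{HS}^2\le Ch^{-2}$. So $h^2|\tr((I-\Pi)T_h^q)|\le CM^{-1/4}$. We let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unstable}]
Let $(\Lambda-z_j)^{-1}$ run through the nonzero eigenvalues of $T_h$, and let $N_h$ be the number of $j$ with $\re z_j>\eps_0$. All eigenvalues of $T_h$ have modulus at most $1$. Those not counted by $N_h$ have modulus at most $(\Lambda-\eps_0)^{-1}$. Lidskii's theorem and Weyl's inequality $\sum_j|\Lambda-z_j|^{-2}\le\|T_h\|_{HS}^2$ give
\[
|\tr T_h^q|=\Big|\sum_j(\Lambda-z_j)^{-q}\Big|\le N_h+C(\Lambda-\eps_0)^{2-q}h^{-2}.
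\]
Together with Lemma \ref{lem:trace}, this implies
\[
\liminf_{h\to0}h^2N_h\ge\delta(\Lambda-2\eps_0)^{-q}-C(\Lambda-\eps_0)^{-q},
\]
which is positive for a sufficiently large $q$. Since $h^{-2}=R^{1/2}$, the assertion on the eigenvalues follows.

The operator $-\cL(U_*)$ is sectorial with compact resolvent. Let $N\ge N_h$ be the finite total multiplicity of the eigenvalues of $\cL(U_*)$ with positive real part. The unstable manifold theorem (see \cite[Section 9.1]{lunardi} or \cite[Chapter 5]{BV}) provides a Lipschitz graph over an $N$-dimensional ball. Each of its points is the value at $t=0$ of a solution on $(-\infty,0]$ that tends to $U_*$ in $X$ as $t\to-\infty$.

Along such a solution, $\io n_-$ is nonincreasing and tends to $0$ as $t\to-\infty$, so $n\ge0$. Since $c$ converges uniformly to $c_*$, we also have $0<c<\gamma$ for all sufficiently negative $t$. By Lemma \ref{lem:local}, the whole solution lies in $\cX$.
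\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:dim}]
A solution that is bounded in $\cX$ on $(-\infty,0]$ lies in $\cA_R$. Hence $\cA_R$ contains the manifold just constructed, and $\dim_H\cA_R\ge\delta R^{1/2}$ for $R\ge R_0$.
\end{proof}

\section{Stationary convection}\label{sec:steady}

Stationary solutions are the fixed points of the compact map $\cK=A^{-1}F\colon X\to X$. As in the classical treatment of thermal convection \cite{yudovich}, we compare the total Leray--Schauder degree with the index of the motionless state.

For a compact linear operator $T$ with $I-T$ invertible, the \emph{sign} of $I-T$ is $(-1)^\ell$, where $\ell$ is the total algebraic multiplicity of the real eigenvalues of $T$ greater than $1$. The sign is multiplicative and invariant under homotopies through such operators. The index of a nondegenerate fixed point $U$ is the sign of $I-D\cK(U)$; see \cite{deimling}.

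\subsection{\textit{A priori} estimates}

In the stationary case, a logarithmic estimate of the type used in \cite{win15} replaces Lemma \ref{lem:L2}. It works for all $\gamma$.

\begin{lemma}\label{lem:statbounds}
Let $\tau\in[0,1]$, and let $U\in X$ satisfy $U=\tau\cK(U)$. Then $U$ is smooth and lies in $\cX$. Moreover, $\|U\|_X\le C_R$ and, for every $q<\infty$,
\[
\|n\|_q+\|\na c\|\le C(q),\qquad\|\na u\|^2+\|\na c\|_4^4\le CR,\qquad\|\na n\|^2\le CR^{1/8}.
\]
\end{lemma}
\begin{proof}
Smoothness follows from elliptic regularity. The first equation reads
\begin{equation}\label{weakn}
\io\na n\cdot\na\phi=\tau\io n(u+\na c)\cdot\na\phi\qquad\text{for all }\phi\in H^1 .
\end{equation}
For $\phi=-(\eps+n_+)^{-1}$ the term containing $u$ vanishes, and we obtain
\begin{equation}\label{log}
\|\na\log(1+n_+/\eps)\|\le\|\na c\|\qquad\text{for all }\eps>0 .
\end{equation}
If $\{n\le0\}$ had positive measure, Poincar\'e's inequality would bound $\log(1+n_+/\eps)$ in $L^2$ as $\eps\to0$. This is impossible because $\io n>0$. Hence $n\ge0$. Testing the second equation with $c_-$, $(c-\gamma)_+$ and $c$ gives $0\le c\le\gamma$ and $\|\na c\|\le C$.

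Now \eqref{log} with $\eps=1$ bounds $\log(1+n)$ in $H^1$. Trudinger's inequality yields $\|n\|_q\le C(q)$, and so $\|\na n\|_1\le\|1+n\|\,\|\na\log(1+n)\|\le C$. Taking $\phi=x_2$ in \eqref{weakn}, we find
\[
\|\na u\|^2=-\tau R\io nu_2=R\io(\tau n\partial_2c-\partial_2n)\le CR .
\]
Testing the second equation with $-\Delta c$ and using \eqref{GN} gives $\|\na c\|_4^4\le C\|\Delta c\|^2\le CR$. Finally, $\phi=n$ in \eqref{weakn} leads to
\[
\|\na n\|^2\le\io n^2|\na c|^2\le\|n\|_{16}^2\|\na c\|^{3/2}\|\na c\|_4^{1/2}\le CR^{1/8}.
\]
Since $\|A_3u\|\le C\|\na u\|^{3/2}\|A_3u\|^{1/2}+R\|n\|$, the solution is bounded in $X^1$.
\end{proof}

The next lemma will allow us to tell solutions apart.

\begin{lemma}\label{lem:period}
If a stationary solution is not independent of $x_1$ and has period $2\pi/K$ in $x_1$, where $K\in\frac{2\pi}L\NN$, then $K\le CR^{3/8}$.
\end{lemma}
\begin{proof}
The derivative $W=\partial_1U\ne0$ belongs to $X^1$ and satisfies $\cL(U)W=0$. By Lemma \ref{lem:statbounds}, $\|V\|^2\le CR^{9/8}$. Lemma \ref{lem:form} therefore gives
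\begin{equation}\label{per1}
\|JW\|_{H^1}^2\le CR^{9/16}\|JW\|_4^2 .
\end{equation}
Each component $f$ of $JW$ has period $2\pi/K$ and mean zero in $x_1$. On a single cell $\omega=(0,2\pi/K)\times(0,1)$ we have
\[
\int_\omega f^4\le\int\sup_{x_1}f^2\,dx_2\int\sup_{x_2}f^2\,dx_1\le C\|f\|_{L^2(\omega)}^2\|f\|_{H^1(\omega)}^2\le CK^{-2}\|f\|_{H^1(\omega)}^4 .
\]
Summing over the $KL/(2\pi)$ identical cells gives $\|f\|_4^4\le CK^{-3}\|f\|_{H^1}^4$. With \eqref{per1}, we conclude that $K^{3/2}\le CR^{9/16}$.
\end{proof}

\subsection{The index of the stratified state}

For $k\in\frac{2\pi}L\NN$, let $Y_k\subset X$ consist of the triples that have period $2\pi/k$ in $x_1$ and for which $n$, $c$, $u_2$ are even and $u_1$ is odd in $x_1$. Let $Z_0$ be the subspace of triples independent of $x_1$; for these $u=0$. The map $\cK$ preserves $Y_k$ and $Z_0$. By Lemma \ref{lem:statbounds}, $I-\cK$ has degree $1$ on large balls of either space.

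The space $Y_k$ is the orthogonal sum of $Z_0$ and of the spaces $Z_\kappa$, $\kappa=k,2k,\dots$, of triples
\[
\Big(\rho(x_2)\cos\kappa x_1,\ \ \psi(x_2)\cos\kappa x_1,\ \ \big(-\kappa^{-1}w'(x_2)\sin\kappa x_1,\ w(x_2)\cos\kappa x_1\big)\Big).
\]
Each of these spaces is invariant under $D\cK(U_*)$, and we treat them separately.

\begin{lemma}\label{lem:zero}
On $Z_0$, the operator $I-D\cK(U_*)$ is invertible and has sign $+1$.
\end{lemma}
\begin{proof}
An element of the kernel satisfies $\rho=n_*\chi$, where $\chi=\psi+a$ with a constant $a$, and
\[
-\chi''+n_*(1+c_*)\chi=an_*,\qquad\chi'(0)=0,\qquad\chi'(1)+g_0\chi(1)=ag_0 .
\]
If $a\ne0$, the maximum principle gives $a\chi\ge0$ and $\chi\not\equiv0$, contradicting $\int_0^1\rho=0$. So $a=0$ and $\chi=0$; compare the monotonicity of the mass in \cite[Section 3.3]{BL}. By Lemma \ref{lem:strat}, $U_*$ is the only fixed point in $Z_0$. Its index there is thus the degree $1$.
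\end{proof}

For $\kappa>0$, let $\eps=1/\kappa$. On $L^2(0,1)$ we consider
\[
G=(1-\eps^2\partial_2^2)^{-1}\ \text{ with Neumann conditions},\qquad B=(1-\eps^2\partial_2^2)^{-2}\ \text{ with clamped ends}.
\]
Thus $w=Bf$ solves $(1-\eps^2\partial_2^2)^2w=f$ in $H_0^2(0,1)$. Both operators are self-adjoint and positive and have norm at most $1$. We put
\[
H_\eps=B^{1/2}(Gn_*'+n_*'G)B^{1/2},\qquad\mu_*=2n_*'(1),
\]
so that $\|H_\eps\|\le\mu_*$.

\begin{lemma}\label{lem:reduction}
For all sufficiently large $\kappa$ there is a compact operator $N_\eps$, independent of $R$ and with $\|N_\eps\|\le C\eps$, that has the following property. The operator $I-D\cK(U_*)$ is invertible on $Z_\kappa$ if and only if $I-R\kappa^{-4}(H_\eps+N_\eps)$ is invertible on $L^2(0,1)$, and then their signs agree.
\end{lemma}
\begin{proof}
Write $D\cK(U_*)=\cK_0+R\cK_1$, where $\cK_1W=(0,0,-A_3^{-1}\PP(\rho e_2))$. On $Z_\kappa$, eliminating the pressure from the Stokes problem shows that $\cK_1$ produces $w=-\eps^2B\rho$. Let
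\[
(f,\phi)_\eps=\int_0^1(f\phi+\eps^2f'\phi'),
\]
with associated norm $|\cdot|_\eps$, and note that $\eps f(1)^2\le C|f|_\eps^2$.

If $W=\tau\cK_0W$ with $\tau\in[0,1]$, then $w=0$. Testing the first two equations with $\rho$ and $\psi$ gives $|\rho|_\eps\le C\eps|\rho|_\eps+C|\psi|_\eps$ and $|\psi|_\eps\le C\eps^2|\rho|_\eps$. So $W=0$ if $\eps$ is small. Hence $I-\cK_0$ is invertible on $Z_\kappa$ and has sign $+1$.

Write $(I-\cK_0)^{-1}(0,0,w)=(-\eps^2r,-\eps^2s,w)$ and $y=r-n_*s$. Using $n_*'=n_*c_*'$, we can express the linearized equations as
\begin{align*}
(y,\phi)_\eps-\eps^2\int_0^1c_*'y\phi'&=\int_0^1n_*'w\phi,\\
(s,\phi)_\eps+\eps^2g_0s(1)\phi(1)+\eps^2\int_0^1(n_*s+c_*r)\phi&=\int_0^1c_*'w\phi,
\end{align*}
for all $\phi\in H^1(0,1)$. The additional terms on the left are bounded by $C\eps(|y|_\eps+|s|_\eps)|\phi|_\eps$. Therefore $y=G(n_*'w)$ and $s=G(c_*'w)$, up to errors of norm at most $C\eps\|w\|$.

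For smooth $a$ we have $(af,\phi)_\eps-(f,a\phi)_\eps=\eps^2\int_0^1a'(f\phi'-f'\phi)$, and so $\|Ga-aG\|\le C(a)\eps$. It follows that $r=Mw$ with
\[
\|M-(Gn_*'+n_*'G)\|\le C\eps .
\]
Now $I-D\cK(U_*)=(I-\cK_0)\big(I-R(I-\cK_0)^{-1}\cK_1\big)$. A cyclic permutation of factors does not change nonzero eigenvalues or their multiplicities. Those of $(I-\cK_0)^{-1}\cK_1$ thus agree with those of $\eps^4MB$, and with those of $\eps^4B^{1/2}MB^{1/2}$. We take $N_\eps=B^{1/2}MB^{1/2}-H_\eps$.
\end{proof}

The error $N_\eps$ is not self-adjoint, but it is smaller than the gap at the top of the spectrum of $H_\eps$.

\begin{lemma}\label{lem:gap}
Let $b=n_*''(1)/n_*'(1)>0$ and $\eta=(b\eps)^{2/3}$. For small $\eps$, the two largest eigenvalues of $H_\eps$, counted with multiplicity, satisfy
\[
\mu_1\ge\mu_*(1-3.5\,\eta),\qquad\mu_2\le\mu_*(1-5\,\eta).
\]
\end{lemma}
\begin{proof}
These eigenvalues are the first two max--min values on $H_0^2(0,1)$ of
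\[
Q(w)=\frac{2\int_0^1n_*'\,w\,Gw}{\|w-\eps^2w''\|^2}.
\]
We use the variable $t=b(1-x_2)/\eta$, in which $\eps^2\partial_2^2=\eta\partial_t^2$. Write $n_*'/n_*'(1)=1-\eta q_\eta(t)$. Then $q_\eta(t)\to t$ locally uniformly as $\eps\to0$. Since $n_*''>0$, also $q_\eta(t)\ge\delta t$.

The Dirichlet eigenvalues of $-a\partial_t^2+t$ on $(0,\infty)$ are $a^{1/3}a_j$. Here $-a_j$ are the zeros of the Airy function, with $a_1=2.338\ldots$ and $a_2=4.087\ldots$. In particular,
\[
3^{1/3}a_1<3.4,\qquad2^{1/3}a_2>5.1 .
\]

For the first inequality, choose $\vartheta\in C_c^\infty(0,\infty)$ with $\int\vartheta^2=1$ and $\int(3\vartheta_t^2+t\vartheta^2)<3.4$. Let $w=\vartheta-\eta\vartheta_{tt}$. For small $\eps$ this is admissible and $Gw=\vartheta$. Hence
\[
\frac{Q(w)}{\mu_*}=\frac{1+\eta\int(\vartheta_t^2-t\vartheta^2)+o(\eta)}{1+4\eta\int\vartheta_t^2+o(\eta)}\ge1-3.5\,\eta .
\]

For the second inequality, let $w\in H_0^2(0,1)$ and $f=Gw$. Testing the equation for $f$ with $n_*'f$ gives $\int n_*'wf\ge\int n_*'f^2-C\eps\|w\|^2$. Since $2\int n_*'wf\le\int n_*'w^2+\int n_*'f^2$, we get
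\[
\int_0^1n_*'\,w\,Gw\le\int_0^1n_*'w^2+C\eps\|w\|^2,\qquad\text{while}\qquad\|w-\eps^2w''\|^2\ge\|w\|^2+2\eps^2\|w'\|^2 .
\]
Suppose that $\mu_2>\mu_*(1-5\eta)$ along a sequence $\eps\to0$. Then there are two-dimensional spaces of functions on which
\[
\int\big(2(1-5\eta)w_t^2+q_\eta w^2\big)\,dt\le(5+C\eps/\eta)\int w^2\,dt .
\]
Orthonormal bases of these spaces, extended by zero, are bounded in $H_0^1(0,\infty)$ and in $L^2(t\,dt)$. They are therefore precompact in $L^2(0,\infty)$. As $\eps/\eta\to0$, we obtain in the limit a two-dimensional subspace of $H_0^1(0,\infty)$ on which $\int(2w_t^2+tw^2)\le5\int w^2$. This contradicts $2^{1/3}a_2>5$.
\end{proof}

We can now construct the patterns.

\begin{proof}[Proof of Theorem \ref{thm:steady}]
Let $R$ be large and $k_*=(\mu_*R)^{1/4}$. We consider all $k\in\frac{2\pi}L\NN$ with
\begin{equation}\label{window}
b^{2/3}k_*^{1/3}\le k_*-k\le\tfrac65\,b^{2/3}k_*^{1/3}.
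\end{equation}
There are at least $\delta R^{1/12}$ of them. For each, with $\eps=1/k$ and $\eta=(b/k)^{2/3}$,
\[
\mu_*(1-4.9\,\eta)\le k^4/R\le\mu_*(1-3.9\,\eta).
\]
By Lemma \ref{lem:gap}, exactly one eigenvalue of $H_\eps$ exceeds $k^4/R$. The distance of $k^4/R$ from the spectrum of $H_\eps$ is at least $\mu_*\eta/10$, which is larger than $\|N_\eps\|$. So $I-Rk^{-4}(H_\eps+\tau N_\eps)$ is invertible for all $\tau\in[0,1]$. By Lemma \ref{lem:reduction}, $I-D\cK(U_*)$ has sign $-1$ on $Z_k$.

For $\kappa\ge2k$ we have $R\kappa^{-4}\|H_{1/\kappa}+N_{1/\kappa}\|<1$, so the sign on $Z_\kappa$ is $+1$. By Lemma \ref{lem:zero}, the same holds on $Z_0$. Hence $U_*$ is a nondegenerate fixed point of index $-1$ in $Y_k$. As the total degree is $1$, there is a further fixed point $U_k\in Y_k$. By Lemmas \ref{lem:statbounds} and \ref{lem:strat}, it is smooth, lies in $\cX$ and is not independent of $x_1$.

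If its velocity vanished, then $\na P=Rne_2$ would force $n=n(x_2)$. Testing the first equation with $ne^{-c}$ would give $n=\alpha e^c$ with $\alpha>0$. Then $c$ would be independent of $x_1$ as well, which is a contradiction.

Finally, suppose that $U_k$ is a translate of $U_{k'}$, where $k\ne k'$ both satisfy \eqref{window}. Then $U_k$ has period $2\pi/K$, where $K$ is the least common multiple of $k$ and $k'$ in $\frac{2\pi}L\NN$. Hence
\[
K\ge\frac{kk'}{|k-k'|}\ge\delta R^{1/2-1/12}=\delta R^{5/12}.
\]
Since $\frac5{12}>\frac38$, this contradicts Lemma \ref{lem:period} for large $R$.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{BV} A.~V. Babin and M.~I. Vishik. \emph{Attractors of Evolution Equations}. North-Holland, 1992.

\bibitem{BK} K.~Baghaei and A.~Khelghati. Boundedness of classical solutions for a chemotaxis model with consumption of chemoattractant. \emph{C. R. Math.} 355 (2017), 633--639.

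\bibitem{BW} T.~Black and M.~Winkler. Global weak solutions and absorbing sets in a chemotaxis-Navier--Stokes system with prescribed signal concentration on the boundary. \emph{Math. Models Methods Appl. Sci.} 32 (2022), 137--173.

\bibitem{braukhoff} M.~Braukhoff. Global (weak) solution of the chemotaxis-Navier--Stokes equations with non-homogeneous boundary conditions and logistic growth. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017), 1013--1039.

\bibitem{BL} M.~Braukhoff and J.~Lankeit. Stationary solutions to a chemotaxis--consumption model with realistic boundary conditions. arXiv:1902.01167; published in \emph{Math. Models Methods Appl. Sci.} 29 (2019).

\bibitem{BT} M.~Braukhoff and B.~Q. Tang. Global solutions for chemotaxis-Navier-Stokes system with Robin boundary conditions. \emph{J. Differential Equations} 269 (2020), 10630--10669.

\bibitem{chertock} A.~Chertock, K.~Fellner, A.~Kurganov, A.~Lorz and P.~A. Markowich. Sinking, merging and stationary plumes in a coupled chemotaxis-fluid model: a high-resolution numerical approach. \emph{J. Fluid Mech.} 694 (2012), 155--190.

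\bibitem{deimling} K.~Deimling. \emph{Nonlinear Functional Analysis}. Springer, 1985.

\bibitem{dombrowski} C.~Dombrowski, L.~Cisneros, S.~Chatkaew, R.~E. Goldstein and J.~O. Kessler. Self-concentration and large-scale coherence in bacterial dynamics. \emph{Phys. Rev. Lett.} 93 (2004), 098103.

\bibitem{FMT} C.~Foias, O.~Manley and R.~Temam. Attractors for the B\'enard problem: existence and physical bounds on their fractal dimension. \emph{Nonlinear Anal.} 11 (1987), 939--967.

\bibitem{FLM} M.~Fuest, J.~Lankeit and M.~Mizukami. Long-term behaviour in a parabolic--elliptic chemotaxis--consumption model. \emph{J. Differential Equations} 271 (2021), 254--279.

\bibitem{GMT} J.-M. Ghidaglia, M.~Marion and R.~Temam. Generalization of the Sobolev--Lieb--Thirring inequalities and applications to the dimension of attractors. \emph{Differential Integral Equations} 1 (1988), 1--21.

\bibitem{henry} D.~Henry. \emph{Geometric Theory of Semilinear Parabolic Equations}. Lecture Notes in Math. 840, Springer, 1981.

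\bibitem{HP} A.~J. Hillesdon and T.~J. Pedley. Bioconvection in suspensions of oxytactic bacteria: linear theory. \emph{J. Fluid Mech.} 324 (1996), 223--259.

\bibitem{hou} Q.~Hou. Stability and Rayleigh--Taylor instability of an initially mixed suspension in a chemotaxis-Navier--Stokes system. arXiv:2612.41952.

\bibitem{KISZ} A.~Kostianko, A.~Ilyin, D.~Stone and S.~Zelik. Multi-vortices and lower bounds on the attractor dimensions for 2D Navier--Stokes equations. arXiv:2507.04645.

\bibitem{liu} V.~X. Liu. A sharp lower bound for the Hausdorff dimension of the global attractors of the 2D Navier--Stokes equations. \emph{Comm. Math. Phys.} 158 (1993), 327--339.

\bibitem{lunardi} A.~Lunardi. \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}. Birkh\"auser, 1995.

\bibitem{MP} A.~M. Metcalfe and T.~J. Pedley. Bacterial bioconvection: weakly nonlinear theory for pattern selection. \emph{J. Fluid Mech.} 370 (1998), 249--270.

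\bibitem{simon} B.~Simon. \emph{Trace Ideals and Their Applications}, 2nd ed. Amer. Math. Soc., 2005.

\bibitem{SZ} J.~Sj\"ostrand and M.~Zworski. Lower bounds on the number of scattering poles. \emph{Comm. Partial Differential Equations} 18 (1993), 847--857.

\bibitem{tao} Y.~Tao. Boundedness in a chemotaxis model with oxygen consumption by bacteria. \emph{J. Math. Anal. Appl.} 381 (2011), 521--529.

\bibitem{temam} R.~Temam. \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed. Springer, 1997.

\bibitem{tuval} I.~Tuval, L.~Cisneros, C.~Dombrowski, C.~W. Wolgemuth, J.~O. Kessler and R.~E. Goldstein. Bacterial swimming and oxygen transport near contact lines. \emph{Proc. Natl. Acad. Sci. USA} 102 (2005), 2277--2282.

\bibitem{win14} M.~Winkler. Stabilization in a two-dimensional chemotaxis-Navier--Stokes system. \emph{Arch. Ration. Mech. Anal.} 211 (2014), 455--487.

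\bibitem{win15} M.~Winkler. Large-data global generalized solutions in a chemotaxis system with tensor-valued sensitivities. \emph{SIAM J. Math. Anal.} 47 (2015), 3092--3115.

\bibitem{yudovich} V.~I. Yudovich. On the origin of convection. \emph{J. Appl. Math. Mech.} 30 (1966), 1193--1199.

\bibitem{zeng} Y.~Zeng. Existence of nontrivial steady state of a chemotaxis fluid coupled system. \emph{J. Partial Differ. Equ.} 38 (2025), 155--170.

\end{thebibliography}
}

\end{document}
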